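\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pbar}{\overline\psi}
\newcommand{\cbar}{\overline\chi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Sharp asymptotic formulae for exponential sums]{Sharp asymptotic formulae for exponential sums with multiplicative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal error term in the asymptotic formula of La Bret\`eche and Granville for exponential sums with multiplicative coefficients, and extend the formula to every frequency. With $m$ main terms we save the power $m/(m+\sqrt m+1)$ of $\log x$. This exponent is best possible if and only if there is an abelian planar difference set of order $m$.
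\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal F$ be the class of multiplicative functions $f$ with $|f(n)|\leq1$ for all $n$, and let $\mathcal M$ consist of those that are completely multiplicative. We study
\[
R_f(\alpha,x):=\sum_{n\leq x}f(n)\e(n\alpha),\qquad \e(t):=\e^{2i\pi t}.
\]
Throughout, $x$ is large, $L:=\log x$, and
\[
\alpha=\frac aq+\beta,\qquad (a,q)=1,\qquad B:=q(1+|\beta|x).
\]
By Dirichlet's theorem every $\alpha$ has such a representation with $B\leq2\sqrt x$. La Bret\`eche and Granville \cite{BG} conjectured the bound
\begin{equation}\label{conj}
R_f(\alpha,x)\ll\frac xL+\frac x{\sqrt B},
\end{equation}
which Robles \cite{Rob} has recently proved for $B\leq x/L^2$. They also identified the source of the second term. For $f\in\mathcal M$ and $q\leq L^{2+\varepsilon}$, their main theorem provides a primitive character $\psi\pmod r$ and a real $t$ for which $R_f(\alpha,x)$ equals
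\begin{equation}\label{M1}
M_f(\alpha):=1_{r|q}\,\frac{\pbar(a)g(\psi)\kappa(q/r)}{\phi(q)}\,I(x,\beta,t)\sum_{n\leq x}\frac{f(n)\pbar(n)}{n^{it}}
\end{equation}
up to an error $O\big((1+|\beta|x)\,x/L^{1-1/\sqrt2+o(1)}\big)$. Here $g(\psi)$ is the Gauss sum, $f(n)n^{-it}=(\kappa*\psi)(n)$, and $I(x,\beta,t):=\frac1x\int_0^x\e(\beta v)v^{it}\dd v$.

This error grows with $|\beta|$ and does not decrease with $q$, whereas $M_f(\alpha)\ll x/\sqrt B$. It therefore exceeds the main term on most of the major arcs. Our first goal is to replace it by the correct error term. The finest form of the result uses the following theorem from a recent preprint of OpenAI \cite{OAI}:
\[
\text{no Dirichlet $L$-function vanishes in the half-plane }\Re s>\tfrac78.\tag{Z}
\]
We use (Z) only where this is explicitly stated.

\begin{thm}\label{thm1}
Let $\varepsilon>0$ and $f\in\mathcal M$. There exist $\psi$ and $t$, independent of $\alpha$, such that whenever $B\leq x/L^2$ we have
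\[
R_f(\alpha,x)=M_f(\alpha)+O_\varepsilon\bigg(\frac xL+\frac x{B^{1/2-\varepsilon}L^{1/3}}\bigg).
\]
If we use {\rm(Z)} and let $\psi$ and $t$ depend on $B$, the error term becomes
\[
O\bigg(\frac xL+\frac x{\sqrt B}\Big(\frac{\log\log20B}{L}\Big)^{1/3}\bigg).
\]
\end{thm}

We will see that the term $x/L$, the factor $B^{-1/2}$, the exponent $\frac13$ and the double logarithm are all necessary. Theorem \ref{thm1} contains \eqref{conj}. It also gives a uniform approximation of the kind used in the circle method, for which \cite[Lemma 2]{BG} has the exponent $\frac{2-\sqrt2}6=0.097\ldots$ in place of $\frac13$.

\begin{cor}\label{cor1}
Let $f\in\mathcal M$. Put $M_f^*(\alpha)=M_f(\alpha)$ on the arcs $B\leq L^{2/3}$, and $M_f^*(\alpha)=0$ elsewhere. Then $R_f(\alpha,x)=M_f^*(\alpha)+O(x/L^{1/3})$ for all real $\alpha$.
\end{cor}

We next allow more main terms, and any $f\in\mathcal F$. Let $\tilde f\in\mathcal M$ agree with $f$ on the primes. A \emph{twist} is a function $\xi(n)=\psi(n)n^{it}$ with $\psi\pmod r$ primitive and $t$ real. Put $C_\psi(s)=0$ if $r\nmid q$, and otherwise
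\begin{equation}\label{defC}
C_\psi(s):=\frac{\pbar(a)g(\psi)}{\phi(r)}\prod_p\Big(1-\frac{f(p)\pbar(p)}{p^s}\Big)\bigg(\sum_{k\geq0}\frac{f(p^{e+k})\pbar(p^k)}{p^{(e+k)s}}-\frac{\psi(p)f(p^{e-1})}{(p-1)p^{(e-1)s}}\bigg),
\end{equation}
where $p^e\|q/r$ and the last fraction is omitted when $e=0$. If $f\in\mathcal M$ and $r|q$, then $C_\psi(1+it)=\pbar(a)g(\psi)\kappa(q/r)/\phi(q)$. Given distinct twists $\xi_j(n)=\psi_j(n)n^{it_j}$, $1\leq j\leq m$, we extend \eqref{M1} by setting
\begin{equation}\label{Mm}
M_f(\alpha):=\sum_{j=1}^mC_{\psi_j}(1+it_j)\,I(x,\beta,t_j)\,\lambda_j,
\end{equation}
where the $\lambda_j$ solve the linear system
\begin{equation}\label{lambda}
\sum_{j:\ \psi_j=\psi_k}I(x,0,t_j-t_k)\lambda_j=\sum_{n\leq x}\tilde f(n)\overline{\xi_k}(n)\qquad(1\leq k\leq m).
\end{equation}
Its blocks are Gram matrices of the functions $v^{it_j}$ on $[0,x]$, so the solution is unique. It does not depend on $\alpha$. When the $\psi_j$ are distinct, $\lambda_k$ is simply the right side of \eqref{lambda}.

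\begin{thm}\label{thm2}
Fix $m\geq1$ and $\varepsilon>0$, and let
\[
\theta_m:=\frac m{m+\sqrt m+1}.
\]
For every $f\in\mathcal F$ there are $m$ distinct twists, independent of $\alpha$, such that whenever $B\leq x/L^2$ we have
\[
R_f(\alpha,x)=M_f(\alpha)+O_{m,\varepsilon}\bigg(\frac xL+\frac x{B^{1/2-\varepsilon}L^{\theta_m}}\bigg).
\]
If we use {\rm(Z)} and let the twists depend on $B$, then $B^\varepsilon$ may be replaced by $(\log\log20B)^{\theta_m}$.
\end{thm}

Theorem \ref{thm1} is the case $m=1$. For comparison, the expansion with $m$ terms in \cite[Theorem 4]{BG} has the error
\[
(1+|\beta|x)\,xL^{o(1)}\big(L^{-1+1/\sqrt{m+1}}+q^{-1/2}L^{-1+2/\pi}\big).
\]
We have $\theta_m>1-1/\sqrt{m+1}$ for every $m$, and the barrier at $1-\frac2\pi$ has disappeared. In Theorem \ref{thm4} we will also replace $O(x/L)$ by an explicit sum over large primes.

A \emph{planar difference set of order $m$} is a set $\mathcal D$ of $m+1$ elements of an abelian group $G$ of order $m^2+m+1$ such that each non-identity element of $G$ is a quotient of two elements of $\mathcal D$ in exactly one way. Such sets exist for $m=1$ and, by Singer \cite{Si}, for all prime powers $m$.

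\begin{thm}\label{thm3}
Fix $m\geq1$.

{\rm(i)} Suppose that a planar difference set of order $m$ exists. Then there is an odd squarefree $\ell$ with the following property. If $q$ is an odd squarefree multiple of $\ell$ and $B\leq L^2$, there is $f\in\mathcal M$ such that, for all characters $\chi_j\pmod q$ and all $z_j\in\mathbb C$,
\[
\max_{(a,q)=1}\bigg|R_f\Big(\frac aq+\beta,x\Big)-\sum_{j=1}^mz_j\cbar_j(a)\bigg|\gg_m\frac x{\sqrt B\,L^{\theta_m}}.
\]
By {\rm(Z)}, there are infinitely many $q$ for which this holds with an extra factor $(\log\log q)^{\theta_m}$ on the right, when $\beta=0$ and $x\geq x_0(q)$.

{\rm(ii)} If no such set exists, then Theorem \ref{thm2} holds with an exponent larger than $\theta_m$.

{\rm(iii)} If $B$ exceeds a constant depending on $m$, there is $f\in\mathcal M$ for which $|R_f(\alpha,x)-M_f(\alpha)|\gg x/L$ for every choice of $m$ twists.
\end{thm}

In case (ii) we do not determine the optimal exponent. It lies in $(\theta_m,\theta_{m'}]$, where $m'$ is the next prime power.

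Section \ref{sec2} collects estimates for sums over primes. We choose the twists in section \ref{sec3} and rewrite the main term in section \ref{sec4}. Sections \ref{sec5} and \ref{sec6} contain the proofs of the upper and lower bounds. Implied constants may depend on the fixed parameters $m,\varepsilon,A$, and need not be effective.

\subsection{Earlier work on $R_f(\alpha,x)$}

Montgomery and Vaughan \cite[Corollary 1]{MV77} proved that if $f\in\mathcal F$, $|\beta|\leq q^{-2}$ and $2\leq R\leq q\leq x/R$, then
\begin{equation}\label{MV}
R_f(\alpha,x)\ll\frac xL+\frac{x(\log R)^{3/2}}{\sqrt R}.
\end{equation}
They also showed that $x/L$ is attained, and Theorem \ref{thm3}(iii) uses their construction. Granville and Lamzouri \cite{GL} proved that on the minor arcs the sum is governed by integers with a very large prime factor. Independently of Robles, Gou \cite{Gou} proved \eqref{conj} for $|\beta|\leq1/qx$ and $q\leq x/(L^2(\log L)^3)$. He found the best constant in the second term by showing that one character dominates.

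The exponent $\frac13$, which comes from cubic characters, appears in the work of Balog, Granville and Soundararajan \cite{BGS} on arithmetic progressions, and in the formula of \cite{GL} for logarithmically weighted exponential sums. The constant $N_k$ of section \ref{sec3} is the bound of van Dam, Haemers and Koolen \cite{DHK} for the energy per vertex of a $k$-regular graph, where projective planes are also extremal.

Our contour argument follows the proof of Hal\'asz's theorem by Granville, Harper and Soundararajan \cite{GHS}. We apply it to $R_f-M_f$ directly, with all characters at once, after interpreting $M_f$ as the solution of an interpolation problem. This preserves the factor $B^{-1/2}$.

\section{Known results on sums over primes}\label{sec2}

From now on $\rho$ is one of the two functions
\[
\rho(H)=H^\varepsilon\quad(\varepsilon>0\text{ small}),\qquad\text{or, using (Z),}\qquad\rho(H)=\log\log20H.
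\]
In both cases $\rho(uH)\ll\sqrt u\,\rho(H)$ for $u,H\geq1$, and
\begin{equation}\label{divr}
\sum_{p|r,\ \log p>\rho(H)}\frac1p\ll\frac{\log2H}{\e^{\rho(H)}}\ll1\qquad(r\leq H).
\end{equation}
The three lemmas below are of a standard type.

\begin{lem}\label{primes}
Fix $k\geq1$. Let $\chi$ be a character of modulus at most $H^k$, and put $1_\chi=1$ if $\chi$ is principal and $1_\chi=0$ otherwise. If $|\tau|\leq kH$ and $\rho(H)\leq u\leq v$, then
\[
\sum_{u<\log p\leq v}\frac{\chi(p)p^{i\tau}}p=1_\chi\int_u^v1_{w|\tau|\leq1}\frac{\dd w}w+O_k(1).
\]
\end{lem}

\begin{proof}
The range $[\rho(H),40\rho(H)]$ contributes $O(1)$ to both sides. For $\log z\geq40\rho(H)$ we have
\[
\sum_{p\leq z}\chi(p)p^{i\tau}\log p=1_\chi\frac{z^{1+i\tau}}{1+i\tau}+O\Big(\frac z{\log z}\Big).
\]
For the first choice of $\rho$ this follows from the Siegel--Walfisz theorem by partial summation, since $H\leq(\log z)^{1/\varepsilon}$. For the second, (Z) gives
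\[
\frac{L'}L(s,\chi)+\frac{1_\chi}{s-1}\ll\log\big(20H(1+|s|)\big)\qquad(\tfrac9{10}\leq\Re s\leq2),
\]
so Perron's formula yields the error $O(z^{19/20}\log20H)=O(z^{39/40})$. By partial summation our sum is $1_\chi\int_u^v\e^{i\tau w}\dd w/w+O(1)$, and the result follows.
\end{proof}

Let $\Lambda_y$ be the restriction of $\Lambda$ to the powers of primes $p>y$. The next lemma is of the kind used in \cite{GHS}.

\begin{lem}\label{meansq}
If $T\geq2$, $y\geq(qT)^2$ and $(a_n)$ has finite support, then
\[
\sum_{\chi\bmod q}\int_{-T}^T\Big|\sum_na_n\Lambda_y(n)\cbar(n)n^{-it}\Big|^2\dd t\ll\sum_nn|a_n|^2\Lambda(n).
\]
\end{lem}

\begin{proof}
Insert the weight $(\sin(t/2T)/(t/2T))^2$, integrate over $\mathbb R$ and expand the square. Since $2|a_na_{n'}|\leq|a_n|^2+|a_{n'}|^2$, the left side is
\[
\ll T\phi(q)\sum_n|a_n|^2\Lambda_y(n)\sum_{\substack{n'\equiv n\bmod q\\|\log(n'/n)|\leq1/T}}\Lambda(n').
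\]
By the Brun--Titchmarsh theorem the inner sum is $\ll n/(T\phi(q))+\sqrt n\ll n/(T\phi(q))$.
\end{proof}

\begin{lem}\label{bilinear}
Let $B\leq L^A$, $\frac12\leq M\leq x^{1/3}$ and $|u_b|,|v_p|\leq1$. For every fixed $\varepsilon>0$,
\[
\sum_{M<b\leq2M}\ \sum_{p\leq x/b}u_bv_p\,\e(bp\alpha)\ll\frac xL\big(M^{-1/2}+B^{-1/2+\varepsilon}\big).
\]
\end{lem}

\begin{proof}
By Cauchy's inequality in $p$, the square of the sum is
\[
\ll\frac x{ML^2}\sum_{M<b,b'\leq2M}\Big|\sum_{p\leq x/\max(b,b')}\e((b-b')p\alpha)\log p\Big|.
\]
Write $h=b-b'$, $q_h=q/(h,q)$ and $N=x/\max(b,b')$. As $|h\beta|N\leq B$, the Siegel--Walfisz theorem shows that the inner sum is
\[
\frac{\mu(q_h)}{\phi(q_h)}\int_0^N\e(h\beta v)\dd v+O\Big(\frac NB\Big)\ll\frac xM\bigg(\frac{(h,q)}{\phi(q)(1+|h\beta|x/M)}+\frac1B\bigg).
\]
Moreover
\[
\frac1{\phi(q)}\sum_{1\leq h\leq M}\frac{(h,q)}{1+h|\beta|x/M}\leq\frac M{\phi(q)}\sum_{d|q}\int_0^1\frac{\dd v}{1+|\beta|xv}\ll MB^{-1+2\varepsilon}.
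\]
Including the terms with $h=0$, the square is $\ll(x/L)^2(M^{-1}+B^{-1+2\varepsilon})$.
\end{proof}

\section{Repulsion between twists}\label{sec3}

The \emph{height} of a twist is $H(\xi):=r(1+|t|)$. Put $d(\xi,\xi'):=\min(1,|t-t'|)$ if $\psi=\psi'$, and $d(\xi,\xi'):=1$ otherwise. Let $N_0:=0$, and for $k\geq1$ let
\[
N_k:=\frac{k(1+s)}{1+s+s^2}=s+\frac1{1+s+s^2},\qquad s=\sqrt{k-1}.
\]
The $N_k$ are strictly increasing, and $N_{m+1}=(m+1)(1-\theta_m)$.

\begin{prop}\label{L1}
Let $\xi_1,\dots,\xi_k$ be twists of height at most $H$. Suppose that $\rho(H)\leq u\leq v$ and that $d(\xi_i,\xi_j)\geq1/u$ for $i\ne j$. Then
\[
\sum_{u<\log p\leq v}\frac{|\xi_1(p)+\dots+\xi_k(p)|}p\leq N_k\log\frac vu+O_k(1).
\]
\end{prop}

\begin{proof}
We may assume that $k\geq2$. Let $S=\sum_j\xi_j$, expand $|S|^2$ and $|S|^4$, and apply Lemma \ref{primes} to each term. In $|S|^2$ only the diagonal has a main term. In $|S|^4$ there are $2k^2-k$ diagonal terms, and all other main terms are non-negative. Summing over $u<\log p\leq v$, we get
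\[
\sum\frac{|S(p)|^2}p=k\log\frac vu+O(1),\qquad\sum\frac{|S(p)|^4}p\geq(2k^2-k)\log\frac vu-O(1).
\]
For $0\leq z\leq k$ we have $(z-s)^2(k-z)(z+k+2s)\geq0$, that is,
\begin{equation}\label{poly}
2s(k+s)^2z\leq s^2k(k+2s)+(k^2+2ks+3s^2)z^2-z^4.
\end{equation}
Take $z=|S(p)|$, divide by $p$ and sum. Since $k=s^2+1$, the coefficient of $\log(v/u)$ on the right is $2sk(s+1)(s^2+s+1)=2s(k+s)^2N_k$.
\end{proof}

\subsection{Choosing the twists}

Fix $m,A\geq1$, write $\theta=\theta_m$, and let
\[
\delta:=\min_{0\leq k\leq m}\frac{N_{m+1}-N_k}{m+1-k}\in(0,1].
\]
Let $\mathcal X$ be the set of twists with $r\leq L^A$ and $|t|\leq L^{A+2}$. Given $1\leq Q\leq L^A$, put $\rho_\xi:=\rho(H(\xi)+Q)$. We take $\varepsilon\leq1/(2A+3)$, so that $\rho_\xi\leq L$ on $\mathcal X$. For $w\geq A\log L$ let
\[
F(\xi,w):=\frac r{\phi(r)}\exp\Big(\Re\sum_{\log p\leq w}\frac{f(p)\overline\xi(p)}p\Big).
\]
Mertens' theorem gives $F(\xi,w)\ll w$ whenever $r\leq L^A$.

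\begin{prop}\label{select}
For every $f\in\mathcal F$ there are distinct $\xi_1,\dots,\xi_m\in\mathcal X$ such that, for all $\xi\in\mathcal X$ and $A\log L\leq w\leq L$,
\[
F(\xi,w)\min_jd(\xi,\xi_j)\ll\rho_\xi\Big(\frac L{\rho(Q)}\Big)^{1-\theta}\Big(\frac wL\Big)^\delta.
\]
\end{prop}

\begin{proof}
Define
\[
\Phi(\xi):=\max_{\rho_\xi\leq w\leq L}\Big(\frac Lw\Big)^\delta\exp\Big(\Re\sum_{\rho_\xi<\log p\leq w}\frac{f(p)\overline\xi(p)}p\Big).
\]
Then $F(\xi,w)\ll\rho_\xi\Phi(\xi)(w/L)^\delta$. For $w\geq\rho_\xi$ this follows from \eqref{divr} and Mertens' theorem. For $w<\rho_\xi$ it follows from $F(\xi,w)\ll w\leq\rho_\xi(w/\rho_\xi)^\delta$ and $\Phi(\xi)\geq(L/\rho_\xi)^\delta$.

Let $K=C(L/\rho(Q))^{1-\theta}$, where $C$ is a large constant. Select $\xi_1,\xi_2,\ldots\in\mathcal X$ for as long as possible, subject to
\[
\Phi(\xi_j)\min_{i<j}d(\xi_j,\xi_i)>K,
\]
where the empty minimum is $1$. It suffices to show that at most $m$ twists are selected, since we can then complete the list arbitrarily.

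Suppose that $m+1$ are selected. Let $w_j$ attain the maximum in $\Phi(\xi_j)$, and put $v_j=\Phi(\xi_j)/K>1$ and $u_j=\max(\rho_{\xi_j},v_j)$. The primes with $\rho_{\xi_j}<\log p\leq u_j$ have reciprocal sum at most $\log v_j+O(1)$. Hence
\begin{equation}\label{each}
\Re\sum_{u_j<\log p\leq w_j}\frac{f(p)\overline{\xi_j}(p)}p+\delta\log\frac L{w_j}\geq\log K-O(1),
\end{equation}
where the sum may be empty.

Cut $(\rho(Q),L]$ at the points $u_j$ and $w_j$. Consider a piece $(u,v]$ that lies in exactly $k$ of the intervals $(u_j,w_j]$. If $i<j$ are two of these $k$ indices, then $d(\xi_i,\xi_j)>1/v_j\geq1/u$. Also $\rho(H(\xi_j))\leq u$ for each of them, so Proposition \ref{L1} applies. At most $m+1-k$ indices have $w_j\leq u$. Therefore this piece contributes at most
\[
\big(N_k+\delta(m+1-k)\big)\log\frac vu+O(1)\leq N_{m+1}\log\frac vu+O(1)
\]
to the sum over $j$ of the left sides of \eqref{each}. It follows that
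\[
(m+1)\log K\leq N_{m+1}\log(L/\rho(Q))+O(1),
\]
which is false if $C$ is large enough.
\end{proof}

\section{A twisted integral and an interpolation problem}\label{sec4}

In this section $B$ is unrestricted, and $s=\sigma+it$ lies in the strip $\frac34\leq\sigma\leq2$. For a function $W$ on $(0,1]$ write $\widehat W(s)=\int_0^1W(u)u^{s-1}\dd u$. Put $\gamma=\beta x$ and
\[
J(s):=\int_0^1\e(\gamma u)u^{s-1}\dd u,\qquad\text{so that}\quad I(x,\beta,t)=x^{it}J(1+it).
\]
The interval $[U/2,U]$ contributes $\ll U^\sigma(1+|\gamma|U+|t|)^{-1/2}$ to $J(s)$. This follows from the first derivative test if $|t|\leq|\gamma|U$, and from the second derivative test otherwise. Summing over $U=1,\frac12,\frac14,\dots$ gives
\begin{equation}\label{Jbd}
J(s)\ll(1+|\gamma|+|t|)^{-1/2}.
\end{equation}

The Euler factors in \eqref{defC} are $1+O(p^{-3/2})$ if $e=0$, and $O(p^{-3e/4})$ otherwise. So their product is holomorphic and $\ll\sqrt{r/q}$. With
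\[
V_\psi(s):=C_\psi(s)J(s),\qquad\|V\|:=\sup_s|V(s)|(B+q|t|)^{1/2},
\]
we deduce that
\begin{equation}\label{Vbd}
\|V_\psi\|\ll r/\phi(r).
\end{equation}

Sums over $\psi$ will run over the primitive characters of conductor dividing $q$. Write $P(d)$ for the largest prime factor of $d$, and let $\mathcal S_\psi(s):=\prod_{p\leq y}(1-f(p)\pbar(p)p^{-s})^{-1}$.

\begin{lem}\label{gauss}
Let $y\geq q$, and suppose that $f(p^k)=f(p)^k$ for all $p>y$. If $(N,q)=1$, then
\[
\sum_{P(d)\leq y}\frac{f(d)}{d^s}\,\e\Big(\frac{adN}q\Big)=\sum_\psi C_\psi(s)\mathcal S_\psi(s)\pbar(N).
\]
\end{lem}

\begin{proof}
Expand $\e(adN/q)$, as a function of $aN$, in characters modulo $q$. Write $d/q=d'/q'$ in lowest terms. By the evaluation of Gauss sums in \cite[Theorem 9.12]{MV}, the coefficient of $\pbar(aN)$ is
\[
1_{r|q'}\,\pbar(d')\psi(q'/r)\mu(q'/r)\,g(\psi)/\phi(q').
\]
This is $g(\psi)/\phi(r)$ times a product over primes. If $p^e\|q/r$ and $p^k\|d$, the factor at $p$ is $\pbar(p^{k-e})$ for $k\geq e$, is $-\psi(p)/(p-1)$ for $k=e-1$, and is zero otherwise. Summing over $d$ gives the result, since the factors with $p>y$ in \eqref{defC} equal $1$.
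\end{proof}

\begin{lem}\label{interp}
Let $\xi_1,\dots,\xi_m$ be distinct twists. There are smooth functions $W_\psi$ on $(0,1]$, depending linearly on $V_\psi$ and vanishing unless $\psi$ is one of the $\psi_j$, such that
\begin{gather}
M_f(\alpha)=\sum_\psi\sum_{n\leq x}\tilde f(n)\pbar(n)W_\psi(n/x),\label{MW}\\
|W_\psi(u)|+\frac{|uW_\psi'(u)|}{1+\max_j|t_j|}\ll\frac{\|V_\psi\|}{\sqrt B}\Big(\log\frac\e u\Big)^{m-1},\label{Wbd}\\
V_\psi(s)-\widehat W_\psi(s)\ll\frac{\|V_\psi\|}{(B+q|t|)^{1/2}}\Big(\min_jd(\xi,\xi_j)+|\sigma-1|\Big),\label{Ubd}
\end{gather}
where $\xi(n)=\psi(n)n^{it}$. The implied constants depend only on $m$.
\end{lem}

\begin{proof}
Fix $\psi$, and relabel so that the twists with character $\psi$ are $\xi_1,\dots,\xi_h$. Put $s_k=1+it_k$ and
\[
b_k(s)=1-\frac1{s-it_k}=\frac{s-s_k}{s-it_k}.
\]
Then $|b_k(s)|\asymp\min(1,|s-s_k|)$ in the strip. Starting from $V_0=V_\psi$, define
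\[
V_k(s)=\frac1{b_k(s)}\Big(V_{k-1}(s)-\frac{V_{k-1}(s_k)}{s-it_k}\Big).
\]
The bracket vanishes at $s_k$. Its norm is $\ll\|V_{k-1}\|$, because $B+q|t|\leq(B+q|t_k|)(1+|t-t_k|)$. Applying the maximum principle in the disc $|s-s_k|\leq\frac14$, we obtain $\|V_k\|\ll\|V_{k-1}\|$. Iterating the definition gives
\begin{equation}\label{newton}
V_\psi(s)=\sum_{k=1}^hV_{k-1}(s_k)\frac{b_1(s)\cdots b_{k-1}(s)}{s-it_k}+b_1(s)\cdots b_h(s)V_h(s).
\end{equation}

The sum over $k$ is the Mellin transform of
\[
W_\psi:=\sum_{k=1}^hV_{k-1}(s_k)(1-\mathcal T_1)\cdots(1-\mathcal T_{k-1})u^{-it_k},\qquad(\mathcal T_jW)(u):=\int_u^1\Big(\frac uv\Big)^{-it_j}W(v)\frac{\dd v}v.
\]
Now \eqref{Ubd} follows from \eqref{newton}. So does \eqref{Wbd}, since $V_{k-1}(s_k)\ll\|V_\psi\|/\sqrt B$, each $\mathcal T_j$ costs one factor $\log(\e/u)$, and $u(\mathcal T_jW)'=-it_j\mathcal T_jW-W$.

Finally, partial fractions show that $W_\psi(u)=\sum_kz_ku^{-it_k}$ for certain $z_k$. By \eqref{lambda},
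\[
\sum_{n\leq x}\tilde f(n)\pbar(n)W_\psi(n/x)=\sum_{j,k\leq h}\frac{z_k\lambda_jx^{it_j}}{1+it_j-it_k}=\sum_{j\leq h}\lambda_jx^{it_j}\widehat W_\psi(s_j).
\]
Since $\widehat W_\psi(s_j)=V_\psi(s_j)$ by \eqref{newton}, this gives \eqref{MW}.
\end{proof}

If the twists lie in $\mathcal X$, then only the integers $n$ coprime to $r\leq L^A$ contribute to \eqref{MW}. Hence \eqref{Vbd} and \eqref{Wbd} give
\begin{equation}\label{Mbd}
M_f(\alpha)\ll x/\sqrt B.
\end{equation}

\section{The asymptotic expansion}\label{sec5}

Our most precise result makes the contribution of the large primes explicit, in the manner of \cite{GL}. Let
\[
P_f(\alpha):=\sum_{b\leq B}f(b)\sum_{\sqrt x<p\leq x/b}f(p)\e(bp\alpha).
\]

\begin{thm}\label{thm4}
Fix $m,A\geq1$. Let $f\in\mathcal F$ and $1\leq Q\leq L^A$, and let $\xi_1,\dots,\xi_m$ be given by Proposition \ref{select}. If $B\leq L^A$, then
\[
R_f(\alpha,x)=M_f(\alpha)+P_f(\alpha)+O\bigg(\frac x{\sqrt B}\cdot\frac{\rho(B+Q)}{\rho(Q)}\Big(\frac{\rho(Q)}L\Big)^{\theta_m}\bigg),
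\]
and $P_f(\alpha)\ll x/L$.
\end{thm}

The last assertion follows by summing Lemma \ref{bilinear} over dyadic ranges of $b$. For the first, set
\[
T=\exp((\log L)^2),\qquad y=T^3,\qquad\eta=1/\log y,\qquad Y=\exp((\log L)^4).
\]
We call a quantity \emph{negligible} if it is $O(x/L^C)$ for every fixed $C$.

Replace $f(p^k)$ by $f(p)^k$ for all $p>y$. This changes $R_f$ by $O(x/y)$, and does not change $\tilde f$, $P_f$ or the twists. It multiplies $C_\psi(s)$ by $1+O(y^{-1/2})$, so the change in $M_f$ is negligible by \eqref{MW} and \eqref{Wbd}. We may therefore assume the hypothesis of Lemma \ref{gauss}. We have
\[
R_f(\alpha,x)-M_f(\alpha)=\sum_{n\leq x}c_n,\qquad c_n:=f(n)\e(n\alpha)-\sum_\psi\tilde f(n)\pbar(n)W_\psi(n/x)\ll L^m.
\]

Following \cite{GHS}, define
\[
\varpi(N):=\int_0^\eta\!\!\int_0^\eta\sum_{k_1k_2k_3=N}\frac{\Lambda(k_1)\Lambda(k_2)}{k_1^u(k_2k_3)^{u+v}}\dd v\dd u.
\]
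Summing over $k_2$ with $l=k_2k_3$ fixed, and then integrating over $v$ and $u$, we find that
\begin{equation}\label{ident}
1-\varpi(N)=N^{-\eta}+\frac{1-N^{-\eta}}{\log N}\sum_{kl=N}\Lambda(k)l^{-\eta},
\end{equation}
where the last term is zero if $N=1$. In particular $0\leq\varpi\leq1$. Let $n^\sharp$ be the largest divisor of $n$ with no prime factor $\leq y$. We split $\sum_{n\leq x}c_n=\Sigma_1+\Sigma_2$, where $\Sigma_1$ carries the weight $1-\varpi(n^\sharp)$ and $\Sigma_2$ the weight $\varpi(n^\sharp)$.

\subsection{Evaluating $\Sigma_1$: one large prime factor}

Comparing Euler products,
\[
\sum_{b\geq1}(b^\sharp)^{-\eta}b^{-1+\eta/2}\ll\log y.
\]
Hence the first term of \eqref{ident} contributes $\ll L^mx^{1-\eta/2}\log y$, which is negligible. In the second term write $n=kb$, so that $l=b^\sharp$. The terms with $b>Y$ contribute $\ll L^mxY^{-\eta/2}\log y$, which is again negligible. When $b\leq Y$ we may discard the $O(\sqrt x)$ prime powers $k$ that are not primes exceeding $\sqrt x$, and then discard the term $N^{-\eta}$. Up to a negligible error,
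\[
\Sigma_1=\sum_{b\leq Y}(b^\sharp)^{-\eta}\sum_{\sqrt x<p\leq x/b}c_{bp}\,\frac{\log p}{\log(pb^\sharp)}.
\]

By \eqref{Wbd}, the functions $W_\psi$ contribute
\[
\ll\frac{q/\phi(q)}{\sqrt B}\sum_{b\leq Y}\sum_{p\leq x/b}\Big(\log\frac{\e x}{bp}\Big)^{m-1}\ll\frac x{\sqrt B\,L^{1-o(1)}}.
\]
In what remains, the terms with $b\leq B$ have $b^\sharp=1$ and give $P_f(\alpha)$. For $B<b\leq Y$ we separate the variables by writing
\[
\frac{\log p}{\log(pb^\sharp)}=\sum_{i\geq0}\Big(-\frac12\Big)^i\Big(\frac{\log b^\sharp}{\log Y}\Big)^i\Big(\frac{2\log Y}{\log p}\Big)^i,
\]
and apply Lemma \ref{bilinear} to each of the $O(\log Y)$ dyadic ranges of $b$. As $B\leq L^A$, we obtain
\begin{equation}\label{S1}
\Sigma_1=P_f(\alpha)+O\big(xB^{-1/2}L^{-1+o(1)}\big).
\end{equation}

\subsection{Bounding $\Sigma_2$: Proof of Theorem \ref{thm4}}

Let $c=1+1/L$. Suppose that $|a_n|\leq1$ and $|W(u)|+|uW'(u)|\ll L^{O(1)}(\log(\e/u))^m$. Then
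\begin{equation}\label{perron}
\sum_{n\leq x}a_nW(n/x)=\frac1{2\pi i}\int_{c-iT}^{c+iT}\Big(\sum_{n\geq1}\frac{a_n}{n^s}\Big)\widehat W(s)x^s\dd s+O\Big(\frac{xL^{O(1)}}T\Big).
\end{equation}
This follows by partial summation from the truncated Perron formula for $\sum_{n\leq v}a_n$, whose error is $O(vL/T+\min(1,v))$ for $0<v\leq x$. It applies to $W=W_\psi$ and to $W(u)=\e(\gamma u)$.

We may impose $k_1,k_2\leq x$ in the definition of $\varpi$. This does not alter $\Sigma_2$, and keeps the weight in $[0,1]$. Put
\[
D_\psi(s)=\sum_{n\leq x}\frac{\Lambda_y(n)f(n)\pbar(n)}{n^s},\qquad\mathcal L_\psi(s)=\prod_{p>y}\Big(1-\frac{f(p)\pbar(p)}{p^s}\Big)^{-1},
\]
and $U_\psi=V_\psi-\widehat W_\psi$. By \eqref{perron} and Lemma \ref{gauss} with $N=n^\sharp$, the sum $\Sigma_2$ differs negligibly from
\[
\int_0^\eta\!\!\int_0^\eta\sum_\psi\frac1{2\pi i}\int_{c-iT}^{c+iT}U_\psi(s)\mathcal S_\psi(s)\mathcal L_\psi(s+u+v)D_\psi(s+u)D_\psi(s+u+v)x^s\dd s\dd v\dd u.
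\]

For fixed $u$ and $v$, move the inner integral to the line $\sigma=c-u-v/2$. On the horizontal segments we have $U_\psi(s)\ll L^{O(1)}T^{-1/2}$ and $x^sD_\psi(s+u)\ll xL$, and the other factors are $O(L)$. So these segments are negligible.

Define $w$ by $1/w=1/L+v/2$, so that $\log y\leq w\leq L$. On the new line we have $|\sigma-1|\leq u+1/w\ll\eta$ and $\sigma+u+v=1+1/w$. Hence, with $\xi(n)=\psi(n)n^{it}$,
\[
\frac r{\phi(r)}\,|\mathcal S_\psi(s)\mathcal L_\psi(s+u+v)|\ll F(\xi,w).
\]
We claim that
\begin{equation}\label{sup}
U_\psi(s)\mathcal S_\psi(s)\mathcal L_\psi(s+u+v)\ll\frac{\mathcal E(w/L)^\delta+1+uL}{\sqrt B},\qquad\mathcal E:=\rho(B+Q)\Big(\frac L{\rho(Q)}\Big)^{1-\theta}.
\end{equation}
Indeed, by \eqref{Vbd} and \eqref{Ubd} the left side is
\[
\ll(B+q|t|)^{-1/2}F(\xi,w)\Big(\min_jd(\xi,\xi_j)+u+\frac1w\Big).
\]
Recall that $F(\xi,w)\ll w\leq L$. This deals with the terms $u+1/w$. It also gives the bound $O(B^{-1/2})$ when $|t|>L^{A+2}$. Otherwise $\xi\in\mathcal X$ and $H(\xi)\leq B+q|t|$, so that
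\[
\rho_\xi\,(B+q|t|)^{-1/2}\ll\rho(B+Q)B^{-1/2}.
\]
The claim now follows from Proposition \ref{select}.

Next, Lemma \ref{meansq} gives
\begin{align*}
\sum_\psi\int_{-T}^T|D_\psi(c-\tfrac v2+it)|^2\dd t&\ll\sum_{n\leq x}\frac{\Lambda(n)}{n^{1-v}}\ll x^vw,\\
\sum_\psi\int_{-T}^T|D_\psi(c+\tfrac v2+it)|^2\dd t&\ll\sum_{n\geq1}\frac{\Lambda(n)}{n^{1+2/w}}\ll w.
\end{align*}
We also have $|x^s|\ll x^{1-u-v/2}$. Applying \eqref{sup}, and then Cauchy's inequality jointly in $\psi$ and $t$, we see that our integral is
\[
\ll\frac x{\sqrt B}\int_0^\eta\!\!\int_0^\eta x^{-u}w\Big(\mathcal E\Big(\frac wL\Big)^\delta+1+uL\Big)\dd v\dd u\ll\frac{x(\mathcal E+\log L)}{\sqrt B\,L},
\]
because $\int_0^\infty w(w/L)^\delta\dd v=2/\delta$. Since $\mathcal E\geq L^{1-\theta}$, this and \eqref{S1} prove Theorem \ref{thm4}.\qed

\subsection{All frequencies: Proof of Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor1}}

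For $B\leq L^4$, apply Theorem \ref{thm4} with $A=4$. The choice $\rho(H)=H^\varepsilon$, $Q=1$ gives the first assertion of Theorem \ref{thm2}. The choice $\rho(H)=\log\log20H$, $Q=B$ gives the second. By \eqref{Mbd}, we also obtain \eqref{conj} in this range.

Now let $L^4<B\leq x/L^2$. By \eqref{Mbd} it suffices to show that $R_f(\alpha,x)\ll x/L$. Write $\alpha=a'/q'+\beta'$ with $(a',q')=1$, $q'\leq x/L^3$ and $|\beta'|\leq L^3/(q'x)$. If $q'\geq L^3$, then \eqref{MV} with $R=L^3$ gives the bound. Otherwise $B':=q'(1+|\beta'|x)\leq2L^3<B$, so $a'/q'\ne a/q$. Hence
\[
1\leq qq'(|\beta|+|\beta'|)\leq BB'/x.
\]
Thus $B'\geq L^2$, and we apply \eqref{conj} with $B'$ in place of $B$. This proves Theorem \ref{thm2}, and with it Theorem \ref{thm1}.

Corollary \ref{cor1} follows from Theorem \ref{thm1} on the arcs $B\leq L^{2/3}$, and from \eqref{conj} elsewhere.\qed

\section{Lower bounds and difference sets}\label{sec6}

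Put $\nu=m^2+m+1$, which is odd, and $\theta=\theta_m$.

\subsection{The extremal functions: Proof of Theorem \ref{thm3}(i)}

Let $\mathcal D\subset G$ be a planar difference set of order $m$. Realize $G$ as a group of characters modulo $\ell$, where $\ell$ is a product of distinct primes $\equiv1\pmod\nu$. On the reduced residues modulo $\ell$ let $S=\sum_{\chi\in\mathcal D}\chi$, so that
\[
|S|^2=m+\sum_{\chi\in G}\chi.
\]
Thus $S=m+1$ on the common kernel of the characters in $G$, which has index $\nu$, and $|S|=\sqrt m$ elsewhere.

Define $f_0\in\mathcal M$ by $f_0(p)=S(p)/|S(p)|$ for $p\nmid\ell$, and $f_0(p)=0$ for $p|\ell$. For each $\chi\in\mathcal D$, the mean of $\cbar S/|S|$ over the reduced residues is
\[
\frac1{\sqrt m}+\frac1\nu\Big(1-\frac{m+1}{\sqrt m}\Big)=\frac{m^{3/2}+1}\nu=1-\theta.
\]
So the Dirichlet series of $h:=f_0\cbar$ is $\zeta(s)^{1-\theta}$ times powers of non-principal $L$-functions, times an Euler product that converges absolutely for $\sigma>\frac12$. The Selberg--Delange method \cite[Chapter II.5]{Ten} gives
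\begin{equation}\label{SD}
\sum_{n\leq v}h(n)=v\sum_{i=0}^5\frac{a_i}{(\log v)^{\theta+i}}+O_\ell\Big(\frac v{(\log v)^6}\Big),
\end{equation}
where
\[
a_0=\frac1{\Gamma(1-\theta)}\prod_p\Big(1-\frac{h(p)}p\Big)^{-1}\Big(1-\frac1p\Big)^{1-\theta}\ne0.
\]

By Plancherel's theorem, $\int_{\mathbb R}|J(1+it)|^2\dd t=\pi$. The first derivative test gives $J(1+it)\ll1/|t|$ for $|t|\geq4\pi|\gamma|$. Hence there is $t\ll1+|\gamma|$ with $|I(x,\beta,t)|\gg(1+|\gamma|)^{-1/2}$. We take
\[
f(n)=f_0(n)\Big(\frac nq\Big)n^{it}.
\]

The $m+1$ characters $\psi=\chi\cdot(\frac\cdot q)$ with $\chi\in\mathcal D$ are distinct. They are primitive modulo $q$, since each local component has even order. One of them is not among the $\chi_j$. Averaging over $a$ against this $\psi$, we see that the maximum in Theorem \ref{thm3}(i) is at least
\begin{equation}\label{avg}
\frac{\sqrt q}{\phi(q)}\bigg|\sum_{n\leq x,\ (n,q)=1}h(n)n^{it}\e(\beta n)\bigg|.
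\end{equation}

Remove the coprimality condition by M\"obius inversion and apply \eqref{SD}. For $x_1:=x/L^5\leq v\leq x$ we obtain
\[
\sum_{x_1<n\leq v,\ (n,q)=1}h(n)=\int_{x_1}^v\lambda(u)\dd u+O(v/L^5),
\]
with a smooth function $\lambda$ satisfying
\[
\lambda(u)=\frac{a_0}{L^\theta}\prod_{p|q}\Big(1-\frac{h(p)}p\Big)+O(L^{-1-\theta+o(1)}),\qquad u\lambda'(u)\ll L^{-1-\theta+o(1)}.
\]
Since $|t|+|\gamma|\ll L^2$, the sum in \eqref{avg} is $\int_{x_1}^x\lambda(u)u^{it}\e(\beta u)\dd u+O(x/L^3)$. By \eqref{Jbd} we have $\int_0^vu^{it}\e(\beta u)\dd u\ll x(1+|\gamma|)^{-1/2}$ for all $v\leq x$. Integrating by parts, the sum is therefore
\[
\lambda(x)\,xI(x,\beta,t)+O\big(x(1+|\gamma|)^{-1/2}L^{-1-\theta+o(1)}\big).
\]
As $|\lambda(x)|\gg L^{-\theta}\phi(q)/q$, the quantity \eqref{avg} is $\gg xB^{-1/2}L^{-\theta}$.

For the last assertion, let $z$ be large, and let $q=\ell$ be the product of the first $\pi(z)+\nu$ primes $\equiv1\pmod\nu$ that exceed $z$. Then $\log q\asymp z$. The characters modulo $q$ of order dividing $\nu$ form a group $(\mathbb Z/\nu\mathbb Z)^{\pi(z)+\nu}$. Those that equal $1$ at every $p\leq z$ form the kernel of a homomorphism to $(\mathbb Z/\nu\mathbb Z)^{\pi(z)}$. By the Smith normal form this kernel contains $(\mathbb Z/\nu\mathbb Z)^\nu$, and hence a copy of $G$.

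Use this copy, with $\beta=t=0$. Then $h(p)=1$ for $p\leq z$. On the primes, $h$ is a linear combination of the characters in $G$ with bounded coefficients, and the principal character has coefficient $1-\theta$. Since $\log z\asymp\log\log q$, Lemma \ref{primes} with (Z) shows that $\sum_{p>z}(h(p)-1+\theta)/p=O(1)$. Therefore $|a_0|\asymp(\log\log q)^\theta$, and the assertion follows from \eqref{SD} and \eqref{avg} on letting $x\to\infty$.\qed

\subsection{The case of equality: Proof of Theorem \ref{thm3}(ii)}

Let $k=m+1$. Suppose that Proposition \ref{L1} holds for this $k$, and for every choice of $\rho$, with some $N'<N_k$ in place of $N_k$. We may assume that $N'>N_m$. The proofs above then go through with $N'$ in place of $N_{m+1}$, and give the exponent $1-N'/k>\theta_m$. So we assume that no such $N'$ exists, and construct a difference set.

For each $i\geq1$ there are a choice of $\rho$, and twists and intervals as in Proposition \ref{L1} with $\log(v/u)$ arbitrarily large, such that the mean of $|\sum_j\xi_j(p)|$ with weight $1/p$ is at least $N_k-1/i$. Cut $(u,v]$ at the points $1/|\sum_jn_jt_j|$, where $\mathbf n\in\mathbb Z^k$ and $\max_j|n_j|\leq i$. The number of pieces is bounded in terms of $i$. So we can find pieces of arbitrarily large logarithmic length on which the mean is at least $N_k-2/i$.

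On such a piece, let $\mu_i$ be the distribution of $(\xi_1(p),\dots,\xi_k(p))$ in the torus $\mathbb T^k$. Here we omit the primes dividing the conductors, as we may by \eqref{divr}. If the piece is long enough, Lemma \ref{primes} shows that each Fourier coefficient $\widehat\mu_i(\mathbf n)$ with $\max_j|n_j|\leq i$ is within $1/i$ of $0$ or $1$. Those corresponding to $z_j\overline z_l$ with $j\ne l$ are within $1/i$ of $0$.

Let $\mu$ be a weak limit point of the $\mu_i$. Its Fourier coefficients are $0$ or $1$, so it is the Haar measure of a closed subgroup $\Omega\subset\mathbb T^k$. The coordinates $z_j$ are distinct characters of $\Omega$, and $S=\sum_jz_j$ satisfies
\[
\int|S|\dd\mu\geq N_k,\qquad\int|S|^2\dd\mu=k,\qquad\int|S|^4\dd\mu\geq2k^2-k.
\]
This forces equality in \eqref{poly}, so $|S|\in\{\sqrt m,m+1\}$ on $\Omega$. The value $m+1$ is taken exactly on the subgroup $\Omega_0$ where all the $z_j$ agree, and the second moment gives $\mu(\Omega_0)=1/\nu$. Thus the character group $G$ of $\Omega/\Omega_0$ has order $\nu$, and
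\[
|S|^2=m+\nu1_{\Omega_0}=m+\sum_{\chi\in G}\chi.
\]
Comparing coefficients, the characters $z_j\overline z_1$ form a planar difference set in $G$.\qed

\subsection{The term $x/L$: Proof of Theorem \ref{thm3}(iii)}

Define $f\in\mathcal M$ by $f(p)=\e(-p\alpha)$ for $x/2<p\leq x$, and $f(p)=0$ for all other primes. Then $R_f(\alpha,x)\sim x/2L$. On the other hand, \eqref{Vbd}, \eqref{MW} and \eqref{Wbd} give
\[
M_f(\alpha)\ll\frac{q/\phi(q)}{\sqrt B}\cdot\frac xL\ll\frac x{B^{1/3}L}
\]
for any choice of the twists. The result follows once $B$ is large enough.\qed

\begin{thebibliography}{99}

\bibitem{BGS} A. Balog, A. Granville and K. Soundararajan, \emph{Multiplicative functions in arithmetic progressions}, Ann. Math. Qu\'ebec \textbf{37} (2013), 3--30.

\bibitem{BG} R. de la Bret\`eche and A. Granville, \emph{Exponential sums with multiplicative coefficients and applications}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2103.16648.

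\bibitem{DHK} E. R. van Dam, W. H. Haemers and J. H. Koolen, \emph{Regular graphs with maximal energy per vertex}, J. Combin. Theory Ser. B \textbf{107} (2014), 123--131.

\bibitem{Gou} H. Gou, \emph{On exponential sums with multiplicative coefficients}, arXiv:2610.22345.

\bibitem{GHS} A. Granville, A. J. Harper and K. Soundararajan, \emph{A new proof of Hal\'asz's theorem, and its consequences}, Compos. Math. \textbf{155} (2019), 126--163.

\bibitem{GL} A. Granville and Y. Lamzouri, \emph{Large values of exponential sums with multiplicative coefficients}, arXiv:2604.02306.

\bibitem{MV77} H. L. Montgomery and R. C. Vaughan, \emph{Exponential sums with multiplicative coefficients}, Invent. Math. \textbf{43} (1977), 69--82.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, 2007.

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 30 September 2026, github.com/openai/math.

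\bibitem{Rob} N. Robles, \emph{A folklore conjecture on multiplicative exponential sums}, arXiv:2610.19464.

\bibitem{Si} J. Singer, \emph{A theorem in finite projective geometry and some applications to number theory}, Trans. Amer. Math. Soc. \textbf{43} (1938), 377--385.

\bibitem{Ten} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., American Mathematical Society, 2015.

\end{thebibliography}

\end{document}
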